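\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Lip}{{\rm Lip}_c}

\title{Sharp Hardy--Moser--Trudinger and Hardy--Adams inequalities on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Moser's inequality in $W^{1,N}_0(\Omega)$ keeps its sharp exponent when the sharp Hardy term is subtracted from the Dirichlet integral. This holds in every dimension for convex and mean convex domains and, with Davies' mean distance, for all open sets of finite volume. The bound depends on $\Omega$ only through its volume. In particular we settle the higher dimensional form of a conjecture of Wang and Ye, proposed by Nguyen. We also prove the corresponding Adams inequality for convex domains in every even dimension.
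\end{abstract}

\section{Introduction}

Let $\Omega\subsetneq\R^N$, $N\geq2$, be a convex domain and let $d(x)=\dist(x,\partial\Omega)$. For $p>1$ the Hardy difference
\begin{equation}
\int_\Omega|\nabla u|^pdx-\Bigl(\frac{p-1}{p}\Bigr)^p\int_\Omega\frac{|u|^p}{d^p}dx,\qquad u\in W^{1,p}_0(\Omega),
\label{diff}
\end{equation}
is nonnegative, and this fails for any larger constant; cf.\ [MMP], [MS]. Lower bounds for (\ref{diff}) by $c|\Omega|^{-p/N}\int|u|^p$ were found in [HHL], [T], and Barbatis, Filippas and Tertikas [BFT1] combined them with sharp logarithmic terms. For $p<N$ the difference controls the critical Sobolev norm with a constant independent of $\Omega$. This is due to Frank and Loss [FL] for $p\geq2$ and to Banerjee, Kijaczko and Sahu [BKS] for $p<2$.

For $p=N$ the role of the Sobolev inequality is played by Moser's inequality [M],
\begin{equation}
\int_\Omega e^{\alpha_N|u|^{N'}}dx\leq C(N)|\Omega|,\qquad u\in W^{1,N}_0(\Omega),\quad\int_\Omega|\nabla u|^Ndx\leq1,
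\label{moser}
\end{equation}
which is valid on every open set of finite volume. Here $N'=N/(N-1)$, $a_N$ is the volume of the unit ball, and the exponent $\alpha_N=N(Na_N)^{1/(N-1)}$ is optimal. Wang and Ye [WY] discovered that on the unit disk the Dirichlet integral in (\ref{moser}) can be replaced by the Hardy difference with no loss in the exponent. They conjectured that the same is true for bounded convex planar domains, and Lu and Yang [LY1] proved this by means of the Riemann mapping theorem.

For $N\geq3$ the inequality was established on the ball by Nguyen [N] and by Liang, Lu, Wang and Yang [LLWY], using symmetrization in hyperbolic space. Nguyen proposed its extension to all bounded convex domains, including a singular weight $|x|^{-\beta}$. Neither conformal mapping nor hyperbolic symmetrization is available there, and to our knowledge the problem has remained open. The closest result we know for such domains is an estimate of John--Nirenberg type by Filippas and Psaradakis [FP], which has the first power of $|u|$ in the exponent.

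We solve this problem in a more general setting. Let $dS$ be the rotation invariant probability measure on $S^{N-1}$. For an open set $\Omega\subsetneq\R^N$ and $x\in\Omega$ we put
\[
\rho_\omega(x)=\inf\{|s|:x+s\omega\notin\Omega\},\qquad
V_\Omega(x)=\frac1{K_N}\int_{S^{N-1}}\frac{dS(\omega)}{\rho_\omega(x)^N},\qquad
K_N=\int_{S^{N-1}}|\omega_1|^NdS(\omega).
\]
Thus $V_\Omega^{-1/N}$ is the mean distance of Davies [D]. We consider two cases:
\begin{itemize}
\item[(I)] $\Omega\subsetneq\R^N$ is an arbitrary open set and $V=V_\Omega$;
\item[(II)] $\Omega\subsetneq\R^N$ is open, $-\Delta d\geq0$ in $\Omega$ in the sense of distributions, and $V=d^{-N}$.
\end{itemize}
Case (II) is that of weakly mean convex sets [BFT2]. It contains all convex domains, since for these $d$ is concave. In both cases we write
\[
I[u]=\int_\Omega|\nabla u|^Ndx-h_N\int_\Omega V|u|^Ndx,\qquad h_N=\Bigl(\frac{N-1}{N}\Bigr)^N .
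\]
Finally let $\Phi(s)=e^s-\sum_{j=0}^{N-1}s^j/j!$. Our main result is the following.

\medskip
\noindent{\bf Theorem A} {\em Let $N\geq2$ and let $u\in W^{1,N}_0(\Omega)$ satisfy $I[u]\leq1$.

{\rm(i)} In both cases {\rm(I)} and {\rm(II)}, if $|\Omega|<\infty$ and $0\leq\beta<N$, then
\begin{equation}
\int_\Omega\exp\Bigl(\bigl(1-\tfrac\beta N\bigr)\alpha_N|u|^{N'}\Bigr)\frac{dx}{|x|^\beta}\leq C(N,\beta)\,|\Omega|^{1-\beta/N}.
\label{A1}
\end{equation}

{\rm(ii)} In case {\rm(II)}, with no restriction on the volume,
\begin{equation}
\int_\Omega\Phi\bigl(\alpha_N|u|^{N'}\bigr)\frac{dx}{d^N}\leq C(N).
\label{A2}
\end{equation}}

For bounded convex $\Omega$, (\ref{A1}) is the inequality proposed in [N]. For a half-space, (\ref{A2}) is the hyperbolic inequality conjectured in [MST] and proved in [N]. The exponent $\alpha_N$ cannot be increased, because $I[u]\leq\int|\nabla u|^N$. On a convex domain $h_N$ cannot be increased either: $I$ would then be negative at some $u$, and so at all multiples of $u$.

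Theorem A rests on a decomposition which seems to be of independent interest. We denote by $\Lip(\Omega)$ the real Lipschitz functions with compact support in $\Omega$.

\medskip
\noindent{\bf Theorem B} {\em There exists $\kappa=\kappa(N)>0$ such that, in both cases {\rm(I)} and {\rm(II)}, every $u\in\Lip(\Omega)$ can be written as $u=v+w$ with $v,w\in\Lip(\Omega)$ and
\begin{equation}
\int_\Omega|\nabla v|^Ndx+\kappa\|w\|_\infty^N\leq I[u].
\label{B}
\end{equation}}

The essential point is that the gradient term in (\ref{B}) has coefficient exactly one.

It is natural to ask for a version of higher order. Let $N=2m$. Owen [O] showed that on a convex domain
\[
Q[u]=\int_\Omega|\nabla^mu|^2dx-A_m\int_\Omega\frac{u^2}{d^{2m}}dx\geq0,\qquad A_m=\prod_{j=0}^{m-1}\Bigl(j+\frac12\Bigr)^2,
\]
with optimal constant $A_m$. Here $\int|\nabla^mu|^2$ stands for the quadratic form of $(-\Delta)^m$. The optimal exponent in Adams' extension of (\ref{moser}) to $H^m_0$ is $\beta_N=(4\pi)^mm!$; cf.\ [A1]. Hardy--Adams inequalities on the ball were obtained by Fourier analysis on hyperbolic space, in [LY2] for $N=4$ and in [LLY] for all even $N$. We prove:

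\medskip
\noindent{\bf Theorem C} {\em Let $N=2m$ and let $\Omega\subset\R^N$ be a bounded convex domain. Then for all real $u\in H^m_0(\Omega)$ with $Q[u]\leq1$,
\[
\int_\Omega e^{\beta_Nu^2}dx\leq C(N)|\Omega|.
\]}

We do not treat non-convex domains for $m\geq2$, and we make no attempt to optimize $C(N)$ or $\kappa$.

The proofs follow the scheme of [BFT1]. A vector field gives a refined inequality on each half of a chord of $\Omega$, and one then averages over directions as in [D], [HHL], [T]. In [BFT1] the gain over Hardy's inequality comes from the finite length of the chord. We need a gain that is invariant under dilations, and we obtain it from an upper bound on the function, by letting the vector field depend nonlinearly on $u$. For Theorem B this is applied to a truncation of $u$ at a level found by a continuity argument. For Theorem C, where truncation is not possible, it is replaced by an estimate for the largest local average of $u^2$.

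\section{Preliminary inequalities}

This section contains the one-dimensional estimates. We fix $0<b\leq\infty$ and consider real Lipschitz functions $f$ on $(0,b)$ which vanish near $0$ and have bounded support. No condition is imposed at a finite endpoint $b$.

\begin{lemma}\label{one}
{\rm(i)} If $0\leq f\leq1$, then
\[
\int_0^b|f'|^Ndt\geq h_N\int_0^b\frac{f^N}{t^N}\Bigl(1+\frac f{12}\Bigr)dt .
\]
{\rm(ii)} For every $q>1$,
\[
\int_0^b\frac{|f|^q}{t^N}dt\leq C(N,q)\int_0^b\!\int_0^b\frac{|f(t)-f(s)|^q}{|t-s|^{N+1}}\,ds\,dt .
\]
\end{lemma}
{\em Proof.} (i) Let $\theta=(N-1)/N$ and for $0\leq s\leq1$ define
\[
g(s)=\theta s\Bigl(1-\frac s2\Bigr)^{\frac1{N-1}},\qquad
\Psi(s)=N\int_0^sg^{N-1}=\theta^{N-1}s^N\Bigl(1-\frac{Ns}{2(N+1)}\Bigr)\geq0 .
\]
Put $x=s/2$. Bernoulli's inequality gives $(1-x)^{N'}\leq(1-x)(1-\frac x{N-1})$, and therefore
\begin{equation}
(N-1)\bigl(\Psi(s)-g(s)^N\bigr)\geq h_Ns^N\Bigl(1+\frac{N}{N+1}x-x^2\Bigr)\geq h_Ns^N\Bigl(1+\frac s{12}\Bigr).
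\label{alg}
\end{equation}
In the last step we used $N/(N+1)\geq2/3$ and $x\leq1/2$. By Young's inequality,
\begin{equation}
|f'|^N\geq\frac{\Psi(f)'}{t^{N-1}}-(N-1)\frac{g(f)^N}{t^N}.
\label{young}
\end{equation}
We integrate over $(0,b)$ and integrate the first term on the right by parts. The boundary term $\Psi(f(b))b^{1-N}$ is nonnegative, so (i) follows from (\ref{alg}).

(ii) This is a known fractional Hardy inequality, cf.\ [Dy]; we include the short proof. For $0<\eta<1$,
\[
|f(t)|^q\leq\frac{2^{q-1}}{\eta t}\int_0^{\eta t}\bigl(|f(t)-f(s)|^q+|f(s)|^q\bigr)ds .
\]
Multiply by $t^{-N}$ and integrate. By Fubini's theorem the term with $|f(s)|^q$ contributes at most $2^{q-1}\eta^{N-1}\int_0^b|f|^qs^{-N}ds$, and it is absorbed if $\eta=2^{-q}$. In the other term we use $t\geq|t-s|$. $\hfill//$

\medskip
The next lemma will be needed for Theorem C only.

\begin{lemma}\label{two}
Let $N=2m$, $b<\infty$, and assume in addition that $f$ is smooth on $[0,b]$. Set
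\[
E=\int_0^b|f^{(m)}|^2dt-A_m\int_0^b\frac{f^2}{t^{N}}dt .
\]
Then $E\geq0$, and for all $0<t\leq b$ and $L\geq2$,
\[
f(t)^2\leq16\log(2L)\,t^{N-1}E+\frac2{L^Nt}\int_{(Lt,2Lt)\cap(0,b)}f^2ds .
\]
\end{lemma}
{\em Proof.} If $\phi=t^{j+1/2}g$ vanishes near $0$, then
\[
\int_0^b\frac{(\phi')^2}{t^{2j}}dt=\Bigl(j+\frac12\Bigr)^2\int_0^b\frac{\phi^2}{t^{2j+2}}dt+\int_0^bt(g')^2dt+\Bigl(j+\frac12\Bigr)g(b)^2 .
\]
We apply this to $\phi=f^{(m-1-j)}$ for $j=0,\dots,m-1$, and keep the last two terms only for $j=m-1$. Since $A_{m-1}\geq1/4$ (with $A_0=1$), the function $g=t^{1/2-m}f$ satisfies
\[
\int_0^bt(g')^2dt+g(b)^2\leq8E .
\]
For $t\leq s\leq\min\{b,2Lt\}$ the Cauchy--Schwarz inequality gives
\[
g(t)^2\leq2g(s)^2+2\log(2L)\int_0^br\,g'(r)^2dr .
\]
If $b<2Lt$ we take $s=b$ and find $g(t)^2\leq16\log(2L)E$. Otherwise we average over $s\in(Lt,2Lt)$, where $t^{N-1}g(s)^2\leq L^{1-N}f(s)^2$. In both cases multiplication by $t^{N-1}$ gives the result. $\hfill//$

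\section{The Hardy--Moser--Trudinger inequality}

In this section we assume (I) or (II). From now on $C,c,C_1,C_2$ denote positive constants that depend only on $N$. Since $\rho_\omega\geq d$, the potential $V$ is locally bounded in $\Omega$.

\begin{lemma}\label{avg}
Let $u\in\Lip(\Omega)$.

{\rm(i)} If $0\leq u\leq t$, then $\displaystyle I[u]\geq\frac{h_N}{12t}\int_\Omega Vu^{N+1}dx$.

{\rm(ii)} There holds $\displaystyle\int_\Omega V|u|^{4N}dx\leq C\Bigl(\int_\Omega|\nabla u|^Ndx\Bigr)^4$.
\end{lemma}
{\em Proof.} By homogeneity we may take $t=1$ in (i).

{\em Case} (I). Fix $\omega\in S^{N-1}$. A line parallel to $\omega$ meets $\Omega$ in disjoint open intervals. We cut each bounded interval at its midpoint. Each resulting segment or half-line is parametrized by $\rho_\omega\in(0,b)$, so Lemma \ref{one} applies to it. On a line contained in $\Omega$ we have $\rho_\omega=\infty$ and there is nothing to prove. Integrating Lemma \ref{one}(i) over all lines parallel to $\omega$ we get
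\[
\int_\Omega|\omega\cdot\nabla u|^Ndx\geq h_N\int_\Omega\frac{u^N}{\rho_\omega^N}\Bigl(1+\frac u{12}\Bigr)dx .
\]
The mean of $|\omega\cdot\nabla u|^N$ over $S^{N-1}$ is $K_N|\nabla u|^N$, and (i) follows.

Next we average Lemma \ref{one}(ii) with $q=4N$ in the same way, as in [LS]. With $u$ extended by zero this gives
\begin{align*}
\int_\Omega V|u|^qdx&\leq C\int_{\R^N}\int_{S^{N-1}}\int_\R\frac{|u(x+r\omega)-u(x)|^q}{|r|^{N+1}}\,dr\,dS(\omega)\,dx\\
&=\frac{2C}{Na_N}\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^q}{|x-y|^{2N}}\,dx\,dy .
\end{align*}
For $q>N\geq2$ we have the Sobolev embedding $W^{1,N}(\R^N)\subset W^{N/q,q}(\R^N)$; see [A2, Theorem 7.58]. Hence the last integral is at most $C(\|\nabla u\|_N+\|u\|_N)^q$. Both this integral and $\|\nabla u\|_N$ are invariant under dilations, so the term $\|u\|_N$ can be removed by scaling. This proves (ii).

{\em Case} (II). Since $|\nabla d|=1$ a.e., we have as in (\ref{young})
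\[
|\nabla u|^N\geq\frac{\nabla\Psi(u)\cdot\nabla d}{d^{N-1}}-(N-1)\frac{g(u)^N}{d^N}
=\nabla\Bigl(\frac{\Psi(u)}{d^{N-1}}\Bigr)\cdot\nabla d+(N-1)\frac{\Psi(u)-g(u)^N}{d^N}.
\]
The first term on the right has a nonnegative integral because $-\Delta d\geq0$. Thus (i) follows from (\ref{alg}). In particular Hardy's inequality $I[u]=I[|u|]\geq0$ holds on $\Lip(\Omega)$. On a Whitney cube $P$ of $\Omega$ the function $d$ is comparable to the side length, so the Sobolev inequality on a cube gives
\[
\int_P\frac{|u|^{4N}}{d^N}dx\leq C\Bigl(\int_P\Bigl(|\nabla u|^N+\frac{|u|^N}{d^N}\Bigr)dx\Bigr)^4 .
\]
Summing over $P$ and using Hardy's inequality we obtain (ii). $\hfill//$

\medskip
We now choose the level at which $u$ is to be cut.

\begin{lemma}\label{level}
There exists $\epsilon_0=\epsilon_0(N)>0$ with the following property. Let $0<\epsilon\leq\epsilon_0$ and let $0\leq u\in\Lip(\Omega)$ satisfy $\int_\Omega Vu^Ndx>0$. Then there are $t>0$ and a Lipschitz function $\phi\geq0$, vanishing on $[0,t]$, such that $v=\phi(u)$ satisfies
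\begin{equation}
0\leq u-v\leq3t,\qquad\int_\Omega|\nabla v|^Ndx+\frac\epsilon2t^N\leq I[u].
\label{L1}
\end{equation}
Moreover
\begin{equation}
\int_\Omega V\min\{u,t\}^{N+1}dx\leq\frac{12\epsilon}{h_N}t^{N+1},\qquad\int_{\{t/2<u<t\}}|\nabla u|^Ndx\leq25\epsilon t^N .
\label{L2}
\end{equation}
\end{lemma}
{\em Proof.} For $t>0$ we set $U=\min\{u,t\}$ and
\[
J(t)=I[U],\qquad F(t)=J(t)+\int_{\{u>t\}}\Bigl(\frac tu\Bigr)^{3/2}|\nabla u|^Ndx .
\]
Recall that $\nabla u=0$ a.e.\ on each level set of $u$. Hence $F$ is continuous on $(0,\infty)$ by dominated convergence. Also $F(t)=I[u]$ for large $t$.

Let $\phi(s)=\int_t^s(1-(t/r)^{3/2})dr$ for $s>t$ and $\phi(s)=0$ for $s\leq t$, and let $v=\phi(u)$. Then $0\leq u-v\leq3t$, and $|\nabla v|^N\leq(1-(t/u)^{3/2})|\nabla u|^N$ on $\{u>t\}$. Consequently
\begin{equation}
I[u]\geq\int_\Omega|\nabla v|^Ndx+F(t)-h_N\int_{\{u>t\}}Vu^Ndx .
\label{split}
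\end{equation}

We estimate the last term. By Lemma \ref{avg}(i) we have $J(t/2)\geq0$ and
\begin{equation}
h_N\int_\Omega VU^{N+1}dx\leq12\,tJ(t).
\label{low}
\end{equation}
Since $U^N\leq2U^{N+1}/t$ on $\{u>t/2\}$, it follows that
\begin{equation}
\int_{\{t/2<u<t\}}|\nabla u|^Ndx=J(t)-J(t/2)+h_N\int_{\{u>t/2\}}V\bigl(U^N-(t/2)^N\bigr)dx\leq25J(t).
\label{band}
\end{equation}
Define $z\in\Lip(\Omega)$ by
\[
z=\Bigl(u-\frac t2\Bigr)_+\ \mbox{ on }\{u\leq t\},\qquad z=\frac t2+4t\Bigl(\Bigl(\frac ut\Bigr)^{1/4}-1\Bigr)\ \mbox{ on }\{u>t\}.
\]
On $\{u>t\}$ we have $z\geq\frac t2(u/t)^{1/4}$ and
\[
|\nabla z|^N=(t/u)^{3N/4}|\nabla u|^N\leq(t/u)^{3/2}|\nabla u|^N .
\]
Together with (\ref{band}) this shows that $\int|\nabla z|^N\leq25F(t)$. Lemma \ref{avg}(ii) now yields
\begin{equation}
h_N\int_{\{u>t\}}Vu^Ndx\leq2^{4N}t^{-3N}\int_\Omega Vz^{4N}dx\leq C_1\Bigl(\frac{F(t)}{t^N}\Bigr)^3F(t).
\label{tail}
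\end{equation}

Let $\epsilon_0=(2C_1)^{-1/3}$. For large $t$ we have $F(t)<\epsilon t^N$. If this held for all $t>0$, then letting $t\to0$ in (\ref{tail}) would give $\int Vu^N=0$, contrary to our assumption. Hence $F(t)=\epsilon t^N$ for some $t>0$. For this $t$ the right-hand side of (\ref{tail}) is at most $F(t)/2$, and (\ref{split}) gives (\ref{L1}). Finally (\ref{L2}) follows from (\ref{low}), (\ref{band}) and $J(t)\leq F(t)$. $\hfill//$

\medskip
\noindent{\em Proof of Theorem B.} If $\int V|u|^N=0$ we take $v=u$. Otherwise we apply Lemma \ref{level} to $|u|$ with $\epsilon=\epsilon_0$ and take $v=\phi(|u|)\,{\rm sgn}\,u$. Then (\ref{B}) holds with $\kappa=3^{-N}\epsilon_0/2$. $\hfill//$

\medskip
\noindent{\em Proof of Theorem A.} By Hardy's inequality $I$ is continuous on $W^{1,N}_0(\Omega)$. By density, normalization and Fatou's lemma we may therefore assume that $0\leq u\in\Lip(\Omega)$ and $u\not\equiv0$.

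(i) Let $u=v+w$ as in Theorem B. Set $\tilde v=|v|/\|\nabla v\|_N$, with $\tilde v=0$ if $v=0$. We argue as in Lam and Lu [LL]. H\"older's inequality in $\R^2$ gives
\[
u\leq\|\nabla v\|_N\,\tilde v+\|w\|_\infty\leq\bigl(\|\nabla v\|_N^N+\kappa\|w\|_\infty^N\bigr)^{1/N}\bigl(\tilde v^{N'}+\kappa^{-1/(N-1)}\bigr)^{1/N'} .
\]
Since $I[u]\leq1$, we conclude that
\begin{equation}
u^{N'}\leq\tilde v^{N'}+C,\qquad\|\nabla\tilde v\|_N\leq1 .
\label{point}
\end{equation}
Inequality (\ref{A1}) is known under the constraint $\|\nabla u\|_N\leq1$. Indeed, on the unit ball it is due to Adimurthi and Sandeep [AS], and the general case follows by scaling and Schwarz symmetrization. We apply it to $\tilde v$ and use (\ref{point}).

(ii) Write $d\mu=d^{-N}dx$. We use Lemma \ref{level} with a small $\epsilon=\epsilon(N)$, to be fixed below. By (\ref{L2}),
\begin{equation}
\mu(\{u>t/2\})\leq C\epsilon .
\label{mu}
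\end{equation}
We claim that if $G$ is a component of $\{u>t\}$ and $y\in G$, then $G\subset B(y,d(y)/2)$.

Suppose not. Then $G$ meets every sphere $S_r=\partial B(y,r)$ with $d(y)/4<r<d(y)/2$. Let $\zeta=\min\{(u-t/2)_+,t/2\}$. If $u\leq t/2$ at some point of $S_r$, then the oscillation of $\zeta$ on $S_r$ equals $t/2$. For a.e.\ such $r$, Morrey's inequality on the $(N-1)$-dimensional sphere gives
\[
t^N\leq Cr\int_{S_r}|\nabla\zeta|^Nd\sigma .
\]
By (\ref{L2}) these radii form a set of measure at most $C\epsilon\,d(y)$, which is less than $d(y)/8$ for small $\epsilon$. On the remaining spheres $u>t/2$ everywhere. Hence $\mu(\{u>t/2\})\geq c$, with $c$ independent of $\epsilon$. This contradicts (\ref{mu}) once $\epsilon=\epsilon(N)$ is small enough, and the claim follows.

With $\epsilon$ so fixed, (\ref{L1}) implies $t\leq C$, and it implies (\ref{point}) as before. The function $\tilde v$ vanishes on $\partial G$, so (\ref{moser}) applies on each component $G$. By the claim, $d$ varies on $G$ by a factor of at most $3$. Therefore
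\[
\int_Ge^{\alpha_Nu^{N'}}d\mu\leq C\int_Ge^{\alpha_N\tilde v^{N'}}d\mu\leq C\mu(G).
\]
Summing over $G$ and using (\ref{mu}) we bound the part of (\ref{A2}) over $\{u>t\}$. On $\{u\leq t\}$ we have $\Phi(\alpha_Nu^{N'})\leq Cu^{N+1}$, because $t\leq C$ and $NN'>N+1$. This part is bounded by (\ref{L2}). $\hfill//$

\medskip
\noindent{\bf Remark} Lemma \ref{level} uses nothing about $V\geq0$ except local boundedness and the two inequalities of Lemma \ref{avg}. Theorem B and (\ref{A1}) thus hold for every potential with these properties.

\section{On the inequality of higher order}

Here we prove Theorem C, so $N=2m$ and $\Omega$ is bounded and convex. We write $B_y=B(y,d(y)/2)$, and we denote by $H^m_c$ the real functions in $H^m(\R^N)$ with compact support in $\Omega$. Note that $Q$ is invariant under dilations.

Let $\nu$ be the unit vector pointing from $x\in\Omega$ to a nearest boundary point. By convexity $\rho_\omega(x)\leq d(x)/|\omega\cdot\nu|$, and hence $V_\Omega\geq d^{-N}$; cf.\ [BFT1, Lemma 3.1]. We first show that $Q$ controls all local averages of $u^2$.

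\begin{lemma}\label{local}
For all $u\in H^m_c$ and $y\in\Omega$ there holds $\displaystyle\int_{B_y}u^2dx\leq C\,d(y)^NQ[u]$.
\end{lemma}
{\em Proof.} By mollification we may assume that $u\in C^\infty_c(\Omega)$. Then
\[
M=\sup_{y\in\Omega}d(y)^{-N}\int_{B_y}u^2dx
\]
is finite. Fix $y\in\Omega$ and rescale so that $d(y)=1$.

We first note that
\begin{equation}
\int_{B(y,R)}u^2dz\leq CMR^N,\qquad R\geq1 .
\label{big}
\end{equation}
Indeed, let $z\in B(y,R)\cap\Omega$. Every $y'\in B(z,d(z)/3)$ satisfies $z\in B_{y'}$, $d(y')\leq4d(z)/3$ and $y'\in B(y,2R)$. Thus
\[
1\leq C\int_{B(y,2R)\cap\Omega}d(y')^{-N}\chi_{B_{y'}}(z)\,dy' .
\]
Multiplying by $u(z)^2$ and integrating in $z$ gives (\ref{big}).

Let $E(x,\omega)\geq0$ be the sum of the quantities $E$ of Lemma \ref{two} for the two halves of the chord through $x$ in the direction $\omega$. By Plancherel's theorem and the definition of $K_N$,
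\begin{equation}
\int_{S^{N-1}}\int_{\omega^\perp}E(z,\omega)\,dz\,dS(\omega)=K_N\int_\Omega\bigl(|\nabla^mu|^2-A_mV_\Omega u^2\bigr)dx\leq K_NQ[u],
\label{owen}
\end{equation}
where $E=0$ on lines that miss $\Omega$.

Let $\nu$ point from $y$ to a nearest boundary point, and let $\Sigma=\{\omega\in S^{N-1}:\omega\cdot\nu\geq1/2\}$. For $x\in B_y$ and $\omega\in\Sigma$, convexity gives $1/2\leq\rho_\omega(x)\leq3$. Lemma \ref{two} with $t=\rho_\omega(x)$ therefore yields
\[
u(x)^2\leq C\log(2L)\,E(x,\omega)+\frac4{L^N}\int_{L/4<|r|<6L}u(x+r\omega)^2dr .
\]
We integrate over $x\in B_y$ and $\omega\in\Sigma$, and on the right-hand side we replace $\Sigma$ by $S^{N-1}$. The chords of $B_y$ have length at most $1$, so the first term is controlled by (\ref{owen}). In the second we pass from polar to Cartesian coordinates and use (\ref{big}). We obtain
\[
\int_{B_y}u^2dx\leq C\log(2L)\,Q[u]+CL^{1-2N}\int_{B(y,7L)}u^2dz\leq C\log(2L)\,Q[u]+CL^{1-N}M .
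\]
Now take the supremum over $y$, and choose $L=L(N)$ so large that the last term is at most $M/2$. $\hfill//$

\medskip
By scaling we assume from now on that $\Omega$ has inradius $1$. Let
\[
k(x)=(2\pi)^{-m}|x|^{-m}\chi_{\{|x|<1\}}(x),\qquad\gamma=\frac{Na_N}{(2\pi)^N}.
\]
Then $\gamma\log(1/|x|)$ is a fundamental solution of $(-\Delta)^m$ in $\R^N$. Let ${\cal P}$ be the cone of bounded measurable functions $f\geq0$ with compact support in $\Omega$.

\begin{lemma}\label{dual}
For all $u\in H^m_c$ and $f\in{\cal P}$,
\[
2\int_\Omega fu\,dx\leq Q[u]+\|k*f\|_2^2+C_2^2\|f\|_1^2 .
\]
\end{lemma}
{\em Proof.} Fix a smooth function $0\leq\psi\leq1$ on $[0,\infty)$ which equals $1$ on $[0,1/4]$ and is supported in $[0,1/2)$. For $y\in\Omega$ define
\[
\Gamma_y(x)=\gamma\,\psi\Bigl(\frac{|x-y|}{d(y)}\Bigr)\log\frac{d(y)}{|x-y|}.
\]
Then $\bigl((-\Delta)^m-A_md^{-N}\bigr)\Gamma_y=\delta_y+r_y$, where $r_y$ is supported in $B_y$ and satisfies
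\[
|r_y(x)|\leq Cd(y)^{-N}\Bigl(1+\log\frac{d(y)}{|x-y|}\Bigr),\qquad x\in B_y .
\]
Hence $\|r_y\|_2\leq Cd(y)^{-N/2}$, and also $\|\Gamma_y\|_2\leq Cd(y)^{N/2}$. Put
\[
W=\int_\Omega\Gamma_yf(y)\,dy,\qquad r=\int_\Omega r_yf(y)\,dy .
\]
The function $W$ is bounded, has compact support in $\Omega$, and satisfies $\bigl((-\Delta)^m-A_md^{-N}\bigr)W=f+r\in L^2$. In particular $W\in H^m_c$.

Lemma \ref{local} implies
\begin{equation}
\Bigl|\int r\varphi\,dx\Bigr|\leq C\|f\|_1Q[\varphi]^{1/2},\qquad\varphi\in H^m_c .
\label{r1}
\end{equation}
If $B_y$ and $B_z$ intersect, then $d(z)\leq3d(y)$. Thus $|\int r_y\Gamma_z|\leq C$ for all $y,z\in\Omega$, and
\begin{equation}
\Bigl|\int rW\,dx\Bigr|\leq C\|f\|_1^2 .
\label{r2}
\end{equation}

Let $\varphi=u-W$. The equation for $W$ gives $Q[W]=\int(f+r)W$ and $Q[\varphi]=Q[u]-2\int(f+r)u+Q[W]$. Rearranging, and then using (\ref{r1}) and (\ref{r2}), we find
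\begin{equation}
2\int fu-Q[u]=\int fW-\int rW-2\int r\varphi-Q[\varphi]\leq\int fW+C\|f\|_1^2 .
\label{square}
\end{equation}

It remains to estimate $\int fW$. Since $d\leq1$, we have $\Gamma_y(x)\leq\gamma\log^+(1/|x-y|)$. For $0<|x|<1/2$ we restrict the convolution integral to $|x|<|z|<1/2$ and use $(1+a)^{-m}\geq1-ma$. This gives
\[
k*k(x)\geq\gamma\int_{|x|}^{1/2}\Bigl(1+\frac{|x|}s\Bigr)^{-m}\frac{ds}s\geq\gamma\Bigl(\log\frac1{2|x|}-m\Bigr).
\]
Hence $\gamma\log^+(1/|x|)\leq k*k(x)+C$ for all $x\neq0$. As $f\geq0$, it follows that $\int fW\leq\|k*f\|_2^2+C\|f\|_1^2$. Together with (\ref{square}) this proves the lemma. $\hfill//$

\medskip
\noindent{\em Proof of Theorem C.} As in the proof of Theorem A we may assume that $u\in C^\infty_c(\Omega)$. Consider the Hilbert space $X=L^2(\R^N)\oplus\R$ and the linear map $Tf=(k*f,\,C_2\int f)$. Since $Q[u]\leq1$, Lemma \ref{dual} applied to $f/\|Tf\|$ gives
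\[
\int fu\,dx\leq\|Tf\|,\qquad f\in{\cal P}.
\]
We now use a standard Hahn--Banach argument. The functional
\[
\pi(\xi)=\inf_{f\in{\cal P}}\Bigl(\|\xi+Tf\|-\int fu\,dx\Bigr),\qquad\xi\in X,
\]
is sublinear. It satisfies $-\|\xi\|\leq\pi(\xi)\leq\|\xi\|$ and $\pi(-Tf)\leq-\int fu$. A linear functional dominated by $\pi$ is therefore represented by a pair $(g,a)\in X$ with $\|g\|_2^2+a^2\leq1$ and
\[
\int fu\,dx\leq\int f\,(k*g+C_2a)\,dx,\qquad f\in{\cal P}.
\]
Thus $u\leq k*g+C_2a$ a.e.\ in $\Omega$.

Let $\Omega'=\Omega+B(0,1)$ and $\tilde g=|g|\chi_{\Omega'}/\|g\|_2$, with $\tilde g=0$ if $g=0$. Only the values of $g$ in $\Omega'$ affect $k*g$ in $\Omega$. So the Cauchy--Schwarz inequality in $\R^2$ gives
\[
u_+^2\leq(k*\tilde g)^2+C_2^2\quad\mbox{a.e.\ in }\Omega .
\]
Since $\beta_N=(2\pi)^N/a_N$, we have $\beta_N(k*\tilde g)^2\leq a_N^{-1}(|x|^{-m}*\tilde g)^2$. Adams' theorem [A1, Theorem 2] states that if $\tilde g$ vanishes outside a set $\Omega'$ of finite volume and $\|\tilde g\|_2\leq1$, then
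\[
\int_{\Omega'}\exp\Bigl(\frac1{a_N}\bigl(|x|^{-m}*\tilde g\bigr)^2\Bigr)dx\leq C|\Omega'| .
\]
Finally, $\Omega$ is convex and contains a ball $B(x_0,1)$. Hence $\Omega'\subset2\Omega-x_0$ and $|\Omega'|\leq2^N|\Omega|$. We have shown that $\int_\Omega e^{\beta_Nu_+^2}dx\leq C|\Omega|$. The same bound holds for $-u$, and the theorem follows. $\hfill//$

\end{document}
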